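\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\vep}{\varepsilon}
\newcommand{\Fb}{\bar F}
\newcommand{\Op}{O_{\prob}}
\newcommand{\op}{o_{\prob}}
\newcommand{\tW}{\tau_{\scriptscriptstyle\rm W}}
\newcommand{\tP}{\tau_{\scriptscriptstyle\rm P}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}

\title{Preferential attachment with infinite-mean initial degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study preferential attachment graphs whose vertices arrive with i.i.d.\ numbers of edges, following a power law with exponent $\tW\in(1,2)$. Deijfen, van den Esker, van der Hofstad and Hooghiemstra conjectured in 2007 that the degree sequence inherits this exponent. We prove this for the number of vertices of degree at least $k$, simultaneously for all $k$ up to the order of the maximal degree, and for a class of rules that allows fitness, types, geometry and aging. For the original model we find the exact asymptotics, with a random prefactor given by a stable subordinator. We then show that this power law is carried by the multiple edges: once they are merged, the exponent is $2$, whatever the value of $\tW$. A polynomial cutoff on the initial degrees restores the exponent $\tW$ in the simple graph. An example shows that, for irregular rules, preferential attachment can produce a heavier tail than that of the initial degrees.
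\end{abstract}

\section{Introduction}

Two explanations are commonly offered for the very uneven degrees seen in large networks. One is that vertices with many edges attract more of them. This \emph{rich-get-richer} effect drives preferential attachment models \cite{BA,BRST}. The other is that vertices differ from the outset, the \emph{rich-by-birth} effect. Deijfen, van den Esker, van der Hofstad and Hooghiemstra \cite{DEHH} built both effects into one graph process, the PARID-model, by letting vertices arrive with i.i.d.\ numbers of edges. When these initial degrees have a finite moment of order $1+\vep$, they proved that the degree exponent is $\min\{\tW,\tP\}$. Here $\tW$ is the exponent of the initial degrees and $\tP$ is the exponent generated by the attachment rule.

Both exponents exceed $2$ in that theorem, whereas smaller values are reported for a number of real networks \cite{Newman}. To account for such networks, it was conjectured in \cite{DEHH} (Conjecture 1.5 of the 2020 arXiv version) that the degree exponent is $\tW$ when $\tW\in(1,2)$. This regime differs from the previous one in two ways. The average degree diverges, so counting edges gives no bound on the degree of a typical vertex. Moreover, a single arrival can change the degrees of a positive fraction of all vertices, and the degree frequencies do not concentrate \cite{MPS}.

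This paper answers three questions about the infinite-mean regime. First, does the exponent $\tW$ survive? It does, but the constant in front of the power law is random. Second, does the answer depend on the attachment rule? It is the same for all rules that treat similar vertices similarly, and it can fail for other rules. Third, do we obtain an infinite-mean power law in the usual sense, where the degree counts distinct neighbors? We do not, unless the largest initial degrees are cut off.

\subsection{Definition of the model}

Let $\{W_i\}_{i\ge1}$ be i.i.d.\ positive integers. Throughout, $\Fb(x)=\prob(W_1>x)$ is regularly varying with index $-\alpha$, where
\[
\alpha=\tW-1\in(0,1).
\]
Put $L_t=\sum_{i=1}^tW_i$ and $a_t=\inf\{x\ge1:\Fb(x)\le1/t\}$. Then $t\Fb(a_t)\to1$, the function $a_t$ is regularly varying with index $1/\alpha$, and $L_t$ has order $a_t$.

The graph $G(1)$ has vertices $v_0,v_1$ and $W_1$ edges between them. We set $W_0=W_1$. At time $n\ge2$ the vertex $v_n$ arrives with $W_n$ edges. These choose their other endpoints independently, and each chooses $v_i$, $0\le i<n$, with probability
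\begin{equation}\label{rule}
q_{in}=\frac{\kappa_{in}\,(d_i(n-1)+\delta_i)}{Z_n},\qquad Z_n=\sum_{j=0}^{n-1}\kappa_{jn}\,(d_j(n-1)+\delta_j).
\end{equation}
Here $d_i(n)$ is the degree of $v_i$ in $G(n)$. The numbers $\kappa_{in}\ge0$ and $\delta_i$ may be random, but are independent of $\{W_i\}$, and we require $Z_n>0$. The $\delta_i$ lie in a fixed compact subset of $(-w_{\min},\infty)$, where $w_{\min}$ is the smallest possible value of $W_1$. Thus $d_i+\delta_i$ lies between two positive constant multiples of $d_i$. The \emph{PARID-model} is the case $\kappa_{in}\equiv1$, $\delta_i\equiv\delta$, for which $Z_n=2L_{n-1}+n\delta$.

We call the rule \emph{regular} if $\kappa_{in}=\kappa(x_i,x_n,(i+1)/n)$, where $\{x_i\}_{i\ge0}$ are i.i.d.\ marks in a space $\cX$, independent of $\{W_i\}$, and $\kappa>0$ is a measurable function with the following property.
\begin{itemize}
\item[(R)] For each $\vep>0$ there are $\eta\in(0,1)$ and a finite family $\mathcal B$ of subsets of $\cX$, each of positive probability, such that for every $x\in\cX$ some $B\in\mathcal B$ satisfies
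\[
\kappa(x,y,u)\le(1+\vep)\kappa(x',y,u')\quad\text{for all }x'\in B,\ y\in\cX,\ u\in(0,1],\ u'\in[(1-\eta)u,u].
\]
\end{itemize}
Besides the PARID-model, the following rules are regular.
\begin{itemize}
\item[(i)] \emph{Fitness} \cite{BB,ER}: $\kappa(x,y,u)=x$, for any bounded law of positive marks, including laws that cause condensation in the classical model. One set $B$, a neighborhood of the essential supremum, suffices. Bounded additive fitness enters through $\delta_i$.
\item[(ii)] \emph{Types and geometry} \cite{Jordan}: the law of the marks has compact metric support $\cX$, and $\kappa$ is continuous and positive on $\cX\times\cX\times[0,1]$.
\item[(iii)] \emph{Aging}: any of the above multiplied by $u^a$, with $a\in\mathbb R$.
\end{itemize}

Let $N_{\ge k}(t)$ be the number of vertices of degree at least $k$ in $G(t)$. Merging parallel edges gives the \emph{simple graph}. We write $D_i(t)$ for the degree of $v_i$ in it, and $\tilde N_{\ge k}(t)$ for the number of $i$ with $D_i(t)\ge k$. Power laws are understood in this cumulative sense, as in the treatment of the infinite-mean case in \cite{DEHH}: exponent $\tau$ means that the proportion of degrees at least $k$ decays as $k^{1-\tau}$.

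\subsection{Heuristics and main results}

At time $n$, the quantity $d_i+\delta_i$ is multiplied on average by $1+\kappa_{in}W_n/Z_n$. We therefore define the \emph{multiplier}
\begin{equation}\label{mult}
M_i(t)=\prod_{n=(i\vee1)+1}^t\Big(1+\frac{\kappa_{in}W_n}{Z_n}\Big),
\end{equation}
and expect that $d_i(t)\approx W_iM_i(t)$ when $W_i$ is large. This suggests
\[
N_{\ge k}(t)\approx\sum_i\Fb\big(k/M_i(t)\big)\approx\Fb(k)\sum_iM_i(t)^\alpha.
\]
So the initial degrees determine the exponent unless $M_i(t)$ grows as a higher power of $t/i$ than $1/\alpha$. For a regular rule this is impossible. Shortly before $v_i$, a similar vertex was born with initial degree of order $a_i$. Its multiplier is nearly as large as that of $v_i$, and its degree cannot exceed $L_t$.

In the simple graph, a vertex of degree $w$ is mainly adjacent to vertices of degree at least $a_t/w$. There are about $w^\alpha$ of those, and $W_1^\alpha$ has tail index $1$. This predicts the exponent $2$. Our first result confirms both predictions.

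\begin{theorem}\label{thm:general}
Consider any regular rule.
\begin{itemize}
\item[\rm(a)] For every $\vep>0$,
\[
\lim_{K\to\infty}\liminf_{t\to\infty}\prob\Big(k^{-\alpha-\vep}\le\frac{N_{\ge k}(t)}t\le k^{-\alpha+\vep}\ \text{ for all }K\le k\le a_t/K\Big)=1.
\]
\item[\rm(b)] The simple graph has $t^{1+\op(1)}$ edges. Suppose also that $\kappa$ is bounded, and bounded away from zero on $B\times\cX\times(0,1]$ for some $B$ of positive probability, as in {\rm(i)} and {\rm(ii)}. Then $\tilde N_{\ge t^\gamma}(t)=t^{1-\gamma+\op(1)}$ for every $\gamma\in(0,1)$.
\end{itemize}
\end{theorem}

The range in (a) includes large fixed $k$. It cannot be extended upwards, since no degree exceeds $L_t$.

In the PARID-model we can be exact. Let $\nu$ be the measure on $(0,\infty)$ with $\nu(z,\infty)=z^{-\alpha}$, and let $S$ be the subordinator with L\'evy measure $\nu$ and no drift. The limits of the multipliers are
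\[
\cM(u,v)=\prod_{u<r\le v}\Big(1+\frac{\Delta S(r)}{2S(r-)}\Big),\qquad 0<u\le v\le1,
\]
where $\Delta S(r)=S(r)-S(r-)$. We write $\Rightarrow$ for convergence in distribution.

\begin{theorem}\label{thm:parid}
Consider the PARID-model, and put $\Theta_t=t^{-1}\sum_{i=1}^tM_i(t)^\alpha$.
\begin{itemize}
\item[\rm(a)] For every $\vep>0$,
\[
\lim_{K\to\infty}\limsup_{t\to\infty}\prob\Big(\sup_{K\le k\le a_t/K}\Big|\frac{N_{\ge k}(t)}{t\Fb(k)}-\Theta_t\Big|>\vep\Big)=0,
\]
and $\Theta_t\Rightarrow\Theta=\int_0^1\cM(u,1)^\alpha\,du$. Almost surely $1<\Theta<\infty$, and $\expec[\Theta]=\infty$.
\item[\rm(b)] $\max_id_i(t)/a_t\Rightarrow\sup_{0<u\le1}\Delta S(u)\cM(u,1)$.
\item[\rm(c)] For each fixed $i$, almost surely $\log d_i(t)/\log t\to2^{-\alpha}/\alpha$.
\end{itemize}
\end{theorem}

Growth as $t^{1/(\tP-1)}$ is what characterizes $\tP$ in the finite-mean case. Part (c) thus identifies the infinite-mean counterpart of that exponent as
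\[
\tP=1+(\tW-1)\,2^{\tW-1}.
\]
It is larger than $\tW$ and tends to $3$ as $\tW\uparrow2$, so the formula $\min\{\tW,\tP\}$ persists. The factor $2^{-\alpha}$ arises by comparing \eqref{mult} with $L_t/L_i=\prod_n(1+W_n/L_{n-1})$: halving all jumps multiplies $\nu$ by $2^{-\alpha}$.

\begin{theorem}\label{thm:simple}
In the PARID-model, let $k=k_t\to\infty$ with $k/t\to0$. Then
\[
\frac{\tilde N_{\ge k}(t)}{t\Fb(a_t/a_{t/k})}\ \Rightarrow\ \Lambda=2\,\Gamma(1-\alpha)\iint_{0<u<v<1}\Big(\frac{\cM(u,v)}{2S(v)}\Big)^\alpha du\,dv,
\]
and $0<\Lambda<\infty$ almost surely. Here $\Fb(a_t/a_{t/k})=k^{-1+o(1)}$. In particular, if $\Fb(x)\sim C_Wx^{-\alpha}$, then $(k/t)\tilde N_{\ge k}(t)\Rightarrow C_W\Lambda$.
\end{theorem}

The collapse to exponent $2$ is caused by the largest hubs. Restraining them gives simple graphs with any prescribed exponent in $(1,2)$ and a deterministic prefactor.

\begin{prop}\label{prop:cutoff}
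In the PARID-model with $\delta=0$, replace $W_n$ by $W_n\wedge\lceil n^\beta\rceil$, where $0<\beta<1/\alpha$. Put $\rho=1+\beta(1-\alpha)$. There is $\gamma>0$ such that, whenever $k=k_t\to\infty$ and $k\le t^\gamma$,
\[
\frac{\tilde N_{\ge k}(t)}{t\Fb(k)}\to\frac2{2-\alpha\rho}\qquad\text{in probability.}
\]
\end{prop}

Finally, regularity cannot be omitted from Theorem~\ref{thm:general}(a). The rich-get-richer effect can win even against an infinite-mean power law.

\begin{prop}\label{prop:counter}
Let $\delta_i\equiv0$. There is an array $\kappa_{in}\in\{0,1\}$, independent of $\{W_i\}$, for which the empirical degree distribution converges almost surely to a deterministic law $\{p_k\}$ with $\sum_kk^sp_k=\infty$ for some $s<\alpha$.
\end{prop}

\subsection{Related work}

Bounded random initial degrees were treated by Cooper and Frieze \cite{CF}. For infinite mean, \cite{DEHH} proves that $\expec[N_{\ge k}(t)]=O(tk^{-s})$ for every $s<\alpha$. Given Markov's inequality, this already yields Theorem~\ref{thm:general}(a) for the PARID-model at each single $k$. It does not give the order of $N_{\ge k}(t)$, and its proof relies on the explicit form of $Z_n$.

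The closest later work is by Makai, Polito and Sacerdote \cite{MPS}. For pure power laws and $\delta=0$, they prove that no degree frequency converges to a constant when $\tW\in(1,2)$, and that all of them do when $\tW=2$. They conclude that the conjecture has to be reformulated, and Theorem~\ref{thm:parid}(a) proves such a reformulation. They also report that Bhamidi \cite{Bhamidi} computed limits of expected frequencies. Local limits with random out-degrees are studied in \cite{BDO,GHHR}. Rigorous results on fitness are in \cite{BCDR,DO,LO}; the last of these allows additive fitness of infinite mean.

The exponent $2$ is known for static simple graphs with infinite-mean weights \cite{AAHM,AGHL}. In the erased configuration model, Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH} describe the degrees by an occupancy scheme. The factor $\Gamma(1-\alpha)$ is familiar from such schemes \cite{Karlin}. Truncation was used for the erased configuration model in \cite{BDM}.

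Dividing a degree by its mean growth to obtain a martingale is standard \cite{Mori}, and the product \eqref{mult} appears in the moment bound of \cite{DEHH}. The formula for $\Theta$ is in the spirit of Breiman's lemma \cite{Breiman}.

\section{Proof of Theorem \ref{thm:general}}

We write $c,C$ for positive constants and $R_t\ge1$ for a tight sequence of random variables. All three may change from line to line. We abbreviate ``with probability tending to one'' to whp. Standard facts on the initial degrees are collected in Lemma~\ref{lem:rv} in the Appendix. Let $\cW$ be the $\sigma$-field generated by all $W_i$, marks, $\kappa_{in}$ and $\delta_i$, and let $\cF_n$ be generated by $\cW$ and $G(n)$.

The proof rests on three propositions. The first two are concentration statements, valid for every rule \eqref{rule}. Put $Y_i(t)=(d_i(t)+\delta_i)/M_i(t)$.

\begin{prop}\label{prop:mart}
Conditionally on $\cW$, the process $Y_i(t)$, $t\ge i\vee1$, is a martingale, and
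\begin{equation}\label{doob}
\expec\Big[\sup_{t\ge n}(Y_i(t)-Y_i(n))^2\,\Big|\,\cF_n\Big]\le\frac{4Y_i(n)}{M_i(n)}.
\end{equation}
Consequently there are random variables $\xi_i$ with $\expec[\xi_i^2\mid\cW]\le CW_i$ such that, for all $t$,
\begin{equation}\label{xi}
|Y_i(t)-W_i|\le\xi_i\qquad\text{and}\qquad|d_i(t)-M_i(t)W_i|\le M_i(t)\xi_i.
\end{equation}
In particular, $\sup_i\expec[\xi_i^p]<\infty$ for $0<p<2\alpha$.
\end{prop}

For $i<n$, let $\pi_{in}=\pi_{ni}=1-(1-q_{in})^{W_n}$ be the conditional probability that $v_n$ attaches to $v_i$, with $\pi_{01}=1$. Put $P_i(t)=\sum_{j\le t,\,j\ne i}\pi_{ij}$.

\begin{prop}\label{prop:chernoff}
For every $\eta\in(0,1)$ there is $c>0$ such that, for all $i\le t$ and $k>0$,
\[
\prob\big(D_i(t)\ge k,\ P_i(t)\le(1-\eta)k\big)+\prob\big(D_i(t)<k,\ P_i(t)\ge(1+\eta)k\big)\le2e^{-ck}.
\]
The same holds with $D_i(t)$ replaced by the number of edges of the simple graph, and $P_i(t)$ by $\sum_{i<n\le t}\pi_{in}$.
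\end{prop}

The third proposition bounds the multipliers.

\begin{prop}\label{prop:compare}
Let the rule be regular, and fix $\gamma\in(0,1)$ and $\chi>1/\alpha$. Then $M_i(t)\le R_t(t/i)^\chi$ for all $t^\gamma<i\le t$. Moreover, whp,
\[
q_{in}\le t^\gamma i^{-1/\alpha}(W_i+\xi_i)\qquad\text{for all }t^\gamma<i<n\le t.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(a) Since $d_i(t)\ge W_i$, the lower bound follows from Lemma~\ref{lem:rv}(d) and the fact that $t\Fb(a_t/K)\to K^\alpha$. For the upper bound, fix $s\in(0,\alpha)$. Choose $\chi>1/\alpha$ with $\chi s<1$, and $0<\gamma<1-s/\alpha$. By \eqref{xi} and Proposition~\ref{prop:compare},
\[
\sum_{i=0}^td_i(t)^s\le(t^\gamma+1)L_t^s+R_t^s\sum_{i=1}^t(t/i)^{\chi s}(W_i+\xi_i)^s.
\]
The first term is $\op(t)$, and the last sum has expectation $O(t)$. Hence $N_{\ge k}(t)\le R_t\,tk^{-s}$ for all $k$ simultaneously. Taking $s>\alpha-\vep$ proves (a).

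(b) The simple graph has at least $t$ edges. Fix $s\in(0,\alpha)$ and $\gamma\in(0,1)$. Since $\pi_{in}\le1\wedge(W_nq_{in})\le(W_nq_{in})^s$, Proposition~\ref{prop:compare} gives, whp,
\[
\sum_{i<n\le t}\pi_{in}\le(t^\gamma+1)t+t^\gamma\sum_{1\le i<n\le t}i^{-s/\alpha}W_n^s(W_i+\xi_i)^s.
\]
By conditioning on $\cW$, we see that $\expec[W_n^s(W_i+\xi_i)^s]\le C$. The right side is therefore $\Op(t^{\gamma+2-s/\alpha})$. Apply Proposition~\ref{prop:chernoff}, and let $\gamma\downarrow0$ and $s\uparrow\alpha$. This shows that there are $t^{1+\op(1)}$ edges, and so $\tilde N_{\ge k}(t)\le t^{1+\op(1)}/k$.

For the lower bound, fix $\gamma\in(0,1)$ and a small $\vep>0$. As $\kappa$ is bounded, $Z_n\le CL_t$ for $n\le t$, and $CL_t\le t^{1/\alpha+\vep}$ whp. On that event, $q_{jn}\ge cW_jt^{-1/\alpha-\vep}$ whenever $x_j\in B$. By a union bound, whp all pairs $j<n\le t$ with $x_j\in B$ and $W_jW_n\ge t^{1/\alpha+2\vep}$ are adjacent. Binomial concentration shows that, whp:
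\begin{itemize}
\item at least $t^\gamma$ indices $j\le t/2$ have $x_j\in B$ and $W_j\ge t^{(1-\gamma)/\alpha-\vep}$;
\item at least $t^{1-\gamma-3\vep}$ indices $n\in(t/2,t]$ have $W_n\ge t^{\gamma/\alpha+3\vep}$.
\end{itemize}
Each vertex of the second kind is adjacent to all vertices of the first kind. Thus $\tilde N_{\ge t^\gamma}(t)\ge t^{1-\gamma-3\vep}$ whp.
\end{proof}

\subsection{Proof of Propositions \ref{prop:mart} and \ref{prop:chernoff}}

We drop the index $i$ from $Y_i$ and $M_i$. The variable $M(n)$ is $\cF_{n-1}$-measurable. Given $\cF_{n-1}$, the increment $d_i(n)-d_i(n-1)$ is binomial, with mean
\[
W_nq_{in}=Y(n-1)\,(M(n)-M(n-1)).
\]
Hence $Y$ is a martingale. The variance of a binomial variable is at most its mean, so
\[
{\rm Var}(Y(n)\mid\cF_{n-1})\le Y(n-1)\frac{M(n)-M(n-1)}{M(n)^2}\le\frac{Y(n-1)}{M(n-1)}-\expec\Big[\frac{Y(n)}{M(n)}\,\Big|\,\cF_{n-1}\Big].
\]
These bounds telescope, and Doob's inequality gives \eqref{doob}. The initial value of $Y$ is $W_i+\delta_i$, so we may take $\xi_i=2|\delta_i|+\sup_t|Y(t)-W_i-\delta_i|$. Finally, $\expec[\xi_i^p]\le C\expec[W_1^{p/2}]$ by Jensen's inequality. This proves Proposition~\ref{prop:mart}. Apart from its last sentence, it holds for arbitrary initial degrees.

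Let $I_{jn}$ indicate that $v_n$ attaches to $v_j$. Given $\cF_{n-1}$, these indicators are increasing functions of distinct coordinates of a multinomial vector, and so are negatively associated \cite{JP}. For any set $A$ of indices and any real $\lambda$, it follows that
\[
\expec\Big[e^{\lambda\sum_{j\in A}I_{jn}}\,\Big|\,\cF_{n-1}\Big]\le\prod_{j\in A}\big(1+(e^\lambda-1)\pi_{jn}\big)\le e^{(e^\lambda-1)\sum_{j\in A}\pi_{jn}}.
\]
Iterating over $n$ gives $\expec[\exp(\lambda D_i(t)-(e^\lambda-1)P_i(t))]\le1$, and likewise for the number of edges. Markov's inequality, with $\lambda$ small and of either sign, proves Proposition~\ref{prop:chernoff}. \qed

\subsection{Proof of Proposition \ref{prop:compare}}

Choose $\vep>0$ so small that $\chi'=1/\alpha+\vep$ satisfies $(1+\vep)\chi'\le\chi$, and that $\vep(1+2/\alpha)<\gamma$. Take $\eta$ and $\mathcal B$ from (R). Put $\lambda=\sqrt{1-\eta}$ and $t_m=\lambda^mt$. We consider the $O(\log t)$ values $m\ge1$ with $t_{m-1}>t^\gamma$.

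For $B\in\mathcal B$, let $j(m,B)$ be an index in $(t_{m+1},t_m]$ that has its mark in $B$ and, subject to this, the largest initial degree. The probability that no index in this interval has its mark in $B$ and initial degree above $x$ is at most $\exp(-ct_m\Fb(x))$. We apply this with
\[
x=\sqrt{t_m}\vee\big(a_t\lambda^{\chi'm}/R\big),\qquad R\ge1.
\]
Pick $s\in(1/\chi',\alpha)$. By Lemma~\ref{lem:rv}(a),
\[
t_m\Fb(x)\ge c\min\big\{\sqrt{t_m},\ R^s\lambda^{-m(\chi's-1)}\big\}.
\]
We now sum over $m$ and $B$. Outside an event whose probability is small when $R$ and $t$ are large, all indices $j=j(m,B)$ exist and satisfy
\begin{equation}\label{witness}
W_j\ge ct^{\gamma/2}\qquad\text{and}\qquad W_j\ge a_t(t_m/t)^{\chi'}/R.
\end{equation}
These indices are $\cW$-measurable, and $\prob(\xi_j>W_j/2\mid\cW)\le C/W_j$. So, at a further cost of $O(t^{-\gamma/2}\log t)$ in probability, we may assume that all of them have $\xi_j\le W_j/2$. Since $d_j(t)\le L_t$, \eqref{xi} then gives
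\begin{equation}\label{conserve}
M_j(t)\le2L_t/W_j,\qquad d_j(n)+\delta_j\ge W_jM_j(n)/2\quad(n\ge j).
\end{equation}

Now let $t^\gamma<i\le t$, say $i\in(t_m,t_{m-1}]$. Let $B$ be the set that (R) provides for $x_i$, and put $j=j(m,B)$. Then $1-\eta\le(j+1)/(i+1)\le1$, so $\kappa_{in}\le(1+\vep)\kappa_{jn}$ for all $n>i$. Since $1+(1+\vep)z\le(1+z)^{1+\vep}$ for $z\ge0$, we obtain
\begin{equation}\label{key}
M_i(n)\le M_j(n)^{1+\vep}\qquad(n\ge i).
\end{equation}
This comparison needs no information about $Z_n$. Together with \eqref{witness}, \eqref{conserve} and $t_m\ge\lambda i$, it yields
\[
M_i(t)\le\big(CR\,(L_t/a_t)\,(t/i)^{\chi'}\big)^{1+\vep}.
\]
As $L_t/a_t$ is tight, the first claim follows.

For the second claim, keep only the term $j$ in $Z_n$. By \eqref{xi}, \eqref{conserve} and \eqref{key},
\[
q_{in}\le(1+\vep)\frac{d_i(n-1)+\delta_i}{d_j(n-1)+\delta_j}\le2(1+\vep)(W_i+\xi_i)\frac{M_j(t)^\vep}{W_j}.
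\]
Here $M_j(t)\le2L_t\le t^{2/\alpha}$ whp, and $W_j\ge i^{1/\alpha}t^{-\vep-o(1)}$ by \eqref{witness}. The choice of $\vep$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:parid}}\label{sec:parid}

In this section and the next we work with the PARID-model, where the multipliers are functions of $\{W_i\}$ and $M_i(t)$ is nonincreasing in $i$. Put $\chi_0=2^{-\alpha}/\alpha$. Fix
\[
\chi\in(\chi_0,1/\alpha),\qquad\alpha<p<\min\{2\alpha,1,1/\chi\},
\]
and write $b_i=(t/i)^\chi$. For use in Section~\ref{sec:simple}, define
\[
h_t(i,n)=h_t(n,i)=\frac{a_tM_i(n-1)}{Z_n}\quad(1\le i<n\le t),\qquad h_t(i,i)=0.
\]
We need a bound on the multipliers that improves on Proposition~\ref{prop:compare}, and we need their limit.

\begin{prop}\label{prop:growth}
For fixed $i$, almost surely $\log M_i(t)/\log t\to\chi_0$. Moreover, for all $1\le i,n\le t$,
\[
M_i(t)\le R_tb_i\qquad\text{and}\qquad h_t(i,n)\le R_tb_ib_n.
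\]
\end{prop}

Recall that $(L_{\lfloor tu\rfloor}/a_t)_{0\le u\le1}\Rightarrow S$ in the Skorokhod $J_1$ topology \cite[Chapter 7]{Resnick}. When computing limit laws of functions of $\{W_i\}$, we may assume by Skorokhod's representation theorem that this convergence is almost sure.

\begin{prop}\label{prop:limit}
Under this representation, the following holds almost surely. If $i/t\to u$ and $n/t\to v$, where $n\le t$ and $0<u<v\le1$ are continuity points of $S$, then $M_i(n)\to\cM(u,v)$ and $Z_n/a_t\to2S(v)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:parid}]
We abbreviate $M_i=M_i(t)$.

\emph{Fluctuations.} By Propositions~\ref{prop:mart} and~\ref{prop:growth}, and since $\chi p<1$,
\begin{equation}\label{errors}
\sum_{i=1}^t(M_i\xi_i)^p\le R_t^p\sum_{i=1}^tb_i^p\xi_i^p=\Op(t).
\end{equation}
Let $H(x)=\#\{1\le i\le t:M_iW_i>x\}$. By \eqref{xi} and \eqref{errors}, for fixed $\eta\in(0,1)$ and all $k$,
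\[
H((1+\eta)k)-R_t\,t(\eta k)^{-p}\le N_{\ge k}(t)\le H((1-\eta)k)+R_t\,t(\eta k)^{-p}+1.
\]
On the range $K\le k\le a_t/K$, both $tk^{-p}$ and $1$ are uniformly small compared with $t\Fb(k)$ when $K$ is large. Also $\Theta_t$ is tight, by Proposition~\ref{prop:growth}. Since $\Fb((1\pm\eta)k)/\Fb(k)\to(1\pm\eta)^{-\alpha}$, it suffices to prove the first assertion of (a) with $H$ in place of $N_{\ge k}$.

\emph{Old vertices.} Let $I_m$ be the set of integers in $(2^{-m-1}t,2^{-m}t]$. By Lemma~\ref{lem:rv}(d), with probability at least $1-C/R$,
\[
\#\{i\in I_m:W_i>x\}\le R(m+1)^2\,2^{-m}t\Fb(x)\qquad\text{for all }m\ge0,\ x>0.
\]
On this event, and when $R_t\le R$, Lemma~\ref{lem:rv}(a) shows that for $\vep=2^{-m_0}$ and all $x>0$,
\begin{equation}\label{old}
\#\{1\le i\le\vep t:M_iW_i>x\}\le CR^{1+p}\,t\Fb(x)\sum_{m\ge m_0}(m+1)^22^{-m(1-\chi p)}.
\end{equation}
The last sum tends to zero with $\vep$. Similarly, the indices $i\le\vep t$ contribute at most $CR^\alpha\vep^{1-\chi\alpha}$ to $\Theta_t$.

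\emph{The other vertices.} For $i>\vep t$ we have $1\le M_i\le R\vep^{-\chi}$. Split $(\vep t,t]$ into $J$ intervals of equal length. For one such interval $I$, let $M^-$ and $M^+$ be the smallest and largest multiplier on $I$. The contribution of $I$ to $H(x)$ lies between the two numbers $\#\{i\in I:W_i>x/M^\pm\}$.

Lemma~\ref{lem:rv}(d) is uniform in the threshold, so it applies although $M^\pm$ depend on the $W_i$. Also, $\Fb(x/M)/\Fb(x)\to M^\alpha$ uniformly for $M$ in compact sets. Hence these two numbers, divided by $|I|\Fb(x)$, are close to $(M^\pm)^\alpha$. This holds uniformly in $K\le x\le a_t/K$, with probability close to one when $K$ and $t$ are large.

Summing over the intervals, we bound the contribution to $H(x)/(t\Fb(x))$ by upper and lower Riemann sums for $t^{-1}\sum_{i>\vep t}M_i^\alpha$. By monotonicity in $i$, these differ by at most $2(R\vep^{-\chi})^\alpha/J$. Choosing $R$, $\vep$, $J$ and $K$ in this order proves the first assertion of (a).

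\emph{The constant.} Proposition~\ref{prop:limit} and bounded convergence give
\[
t^{-1}\sum_{i>\vep t}M_i^\alpha\Rightarrow\int_\vep^1\cM(u,1)^\alpha du.
\]
With the bound for $i\le\vep t$, this shows that $\Theta<\infty$ and $\Theta_t\Rightarrow\Theta$. Clearly $\Theta>1$.

For $y\ge1$, consider the event that the first jump of $S$ larger than $y$ occurs in $(1/2,1]$, and that the jumps of size at most $y$ in $(0,1]$ sum to at most $1$. By independence of large and small jumps, it has probability at least $cy^{-\alpha}\prob(S(1)\le1)$, and $\prob(S(1)\le1)>0$. On this event, $\cM(u,1)\ge y/2$ for $u\le1/2$. Thus $\prob(\Theta>x)\ge c/x$ for $x\ge1$, and $\expec[\Theta]=\infty$.

\emph{Part (b).} By \eqref{errors}, $\max_{i\ge1}M_i\xi_i=\Op(t^{1/p})=\op(a_t)$. Also $d_0(t)\le M_1(W_1+\xi_0)=\op(a_t)$. So it suffices to study $\max_{i\ge1}M_iW_i/a_t$. For $x=\eta a_t$ and $\vep$ small, the right side of \eqref{old} is less than $1$. Hence the indices $i\le\vep t$ can be ignored. For the other indices, $J_1$ convergence gives convergence of the large jumps $W_i/a_t$ and their times. Their multipliers converge as well, by the proof of Proposition~\ref{prop:limit}, and all these multipliers are bounded. Letting $\vep\downarrow0$ proves (b).

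\emph{Part (c).} The martingale $Y_i(t)$ has a finite limit $Y_i(\infty)$. By Proposition~\ref{prop:growth}, it remains to show that this limit is positive. Since $M_i(t)\to\infty$, we have
\[
\sum_n\pi_{in}\ge c\sum_n\big(1\wedge(W_n/Z_n)\big)=\infty.
\]
So $d_i(n)\to\infty$ by the conditional Borel--Cantelli lemma. Now \eqref{doob} gives $\prob(Y_i(\infty)=0\mid\cF_n)\le4/(d_i(n)+\delta)\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:growth}}

For $\theta>0$, put $M^\theta_i(t)=\prod_{n=i+1}^t(1+W_n/(\theta L_{n-1}))$. Almost surely $L_n/n\to\infty$, so $Z_n/L_{n-1}\to2$. If $\theta_-<2<\theta_+$, there is therefore a finite random variable $C_*$ such that
\begin{equation}\label{sandwich}
C_*^{-1}M_i^{\theta_+}(t)\le M_i(t)\le C_*M_i^{\theta_-}(t)\qquad(1\le i\le t).
\end{equation}

Let $\lambda>0$ and $g_s(z)=(1+z/\theta)^s(1+z)^{-\lambda s}-1$. By dominated convergence and the scaling of $\nu$,
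\[
\lim_{s\to0}\frac1s\int g_s\,d\nu=(\theta^{-\alpha}-\lambda)\int\log(1+z)\,\nu(dz).
\]
If $\lambda\ne\theta^{-\alpha}$, we can thus fix a small $s$, with the sign of $\lambda-\theta^{-\alpha}$, such that $\int g_s\,d\nu<0$. By Lemma~\ref{lem:rv}(b), there is an integer $i_0$ such that $\expec[g_s(W_1/x)]\le0$ for $x\ge i_0$. Since $L_n\ge n$, for each $i\ge i_0$ the process
\begin{equation}\label{super}
\big(M_i^\theta(n)\,(L_i/L_n)^\lambda\big)^s,\qquad n\ge i,
\end{equation}
is a positive supermartingale started at $1$, in the filtration of $\{W_n\}$. In particular, it is almost surely bounded. Using both signs of $s$ together with \eqref{sandwich}, we find that $\log M_i(t)/\log L_t\to2^{-\alpha}$. The first claim now follows from Lemma~\ref{lem:rv}(c).

For the bounds, choose $\theta<2$, $\lambda\in(\theta^{-\alpha},1)$ and $\vep>0$ such that $\lambda/\alpha+2\vep\le\chi$. Then $s>0$. Apply the maximal inequality to \eqref{super} with $i=i_m:=\lfloor2^{-m}t\rfloor\vee i_0$. With probability at least $1-CR^{-s}$,
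\[
M^\theta_{i_m}(n)\le R\,2^{\vep m}(L_n/L_{i_m})^\lambda\qquad\text{for all }m\ge0,\ n\ge i_m.
\]
Given $i\in[i_0,t]$, take the least $m$ with $i_m\le i$. Then $i_m\ge i/2$ and $2^m\le2t/i$. Monotonicity, \eqref{sandwich} and Lemma~\ref{lem:rv}(c) give
\[
M_i(n)\le R_t\,(t/i)^{\lambda/\alpha+2\vep}\,(n/t)^{\lambda/\alpha-\vep}\qquad(i\le n\le t).
\]
The finitely many $i<i_0$ are covered by enlarging $R_t$. Taking $n=t$ gives $M_i(t)\le R_tb_i$. Since $Z_n\ge cL_{n-1}$, we also obtain, for $i<n$,
\[
h_t(i,n)\le R_t\,(t/i)^{\lambda/\alpha+2\vep}\,(t/n)^{(1-\lambda)/\alpha+2\vep}.
\]
This is at most $R_tb_ib_n$, because $\lambda>2^{-\alpha}>1/2$. \qed

\subsection{Proof of Proposition \ref{prop:limit}}

Since $t/a_t\to0$, we have $Z_j/a_t=2L_{j-1}/a_t+o(1)$ uniformly in $j\le t$. This gives the limit of $Z_n/a_t$. It also shows that $Z_j/a_t$ is bounded away from zero for $j>i$, because $S(u)>0$.

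Let $\eta>0$ not be a jump size of $S$. Under $J_1$ convergence, the finitely many jumps $W_j/a_t>\eta$ with $i<j\le n$ converge to the corresponding jumps of $S$ in $(u,v]$. So do the values of the path just before them. Hence these factors of $M_i(n)$ converge to the corresponding factors of $\cM(u,v)$.

The total increment over the interval converges too. The sum of the remaining jumps therefore converges to the sum of the jumps of $S$ of size less than $\eta$ in $(u,v]$. This sum tends to zero with $\eta$. Up to a bounded factor, it dominates the logarithm of the product of the remaining factors. \qed

\section{Proof of Theorem \ref{thm:simple}}\label{sec:simple}

Put $y=a_{t/k}$ and $w=a_t/y$. Then $y\to\infty$ and $t\Fb(y)\sim k$. By Potter's bounds, $w=k^{1/\alpha+o(1)}$, so $\Fb(w)=k^{-1+o(1)}$. Also $t\Fb(w)\to\infty$, since $w=o(a_t)$.

Write $P_i=P_i(t)$. By Proposition~\ref{prop:chernoff}, the number of vertices for which one of the two events in that proposition occurs has expectation $O(te^{-ck})=o(t\Fb(w))$. It is thus enough to prove, for each $\ell>0$, that
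\begin{equation}\label{goal}
\frac{\#\{1\le i\le t:P_i\ge\ell k\}}{t\Fb(w)}\Rightarrow\frac\Lambda\ell.
\end{equation}
The term $\pi_{0i}\le1$ of $P_i$ is negligible, and we omit it. We work on the event $\{R_t\le R\}$, with $R_t$ from Proposition~\ref{prop:growth} and $R$ large. Further parameters $\eta,\vep,A,\vep'$ are chosen in this order.

\subsection{Discarding vertices}

Put $U_i=b_i(W_i+\xi_i)$. For $1\le i<n\le t$ we have
\begin{equation}\label{Wq}
W_nq_{in}=W_nY_i(n-1)h_t(i,n)/a_t.
\end{equation}
It follows that $\pi_{ij}\le1\wedge(RU_iU_j/a_t)$ for all distinct $i,j\ge1$.

Since $\expec[1\wedge(\xi_j/x)]\le Cx^{-p}$, Lemma~\ref{lem:rv}(a) shows that $\expec[1\wedge((W_j+\xi_j)/x)]\le C\Fb(x)$. Hence, for $x>0$, $B\ge1$ and $\vep\in(0,1]$,
\begin{equation}\label{firstmoment}
\sum_{1\le j\le\vep t}\expec\big[1\wedge(BU_j/x)\big]\le CB^p\vep^{1-\chi p}\,t\Fb(x).
\end{equation}
All $i$ with $U_i\le\eta w$ satisfy the common bound $P_i\le\sum_j1\wedge(R\eta U_j/y)$. By \eqref{firstmoment} with $x=y/(R\eta)$, this bound has mean at most $C(R\eta)^\alpha k$ for large $t$. So for small $\eta$, with probability close to one, none of these vertices is counted in \eqref{goal}.

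Fix $\sigma\in(\alpha/p,1)$. The following three sets are small compared with $t\Fb(w)$.
\begin{itemize}
\item The set of $i\le\vep t$ with $U_i>\eta w$ has mean size at most $C\eta^{-p}\vep^{1-\chi p}t\Fb(w)$, by \eqref{firstmoment}.
\item The set of $i$ with $W_i>Aw$ has mean size asymptotic to $A^{-\alpha}t\Fb(w)$.
\item The set of $i$ with $\xi_i>w^\sigma$ has mean size $O(tw^{-\sigma p})=o(t\Fb(w))$.
\end{itemize}
If $i>\vep t$, $W_i<w/A$ and $\xi_i\le w^\sigma$, then $U_i\le\eta w$ once $A$ and $t$ are large. Up to an error that is arbitrarily small in probability, we may therefore restrict \eqref{goal} to the \emph{main} vertices, which satisfy
\[
i>\vep t,\qquad w/A\le W_i\le Aw,\qquad\xi_i\le w^\sigma.
\]

\subsection{The neighbors of a main vertex}

Let $\varphi(z)=1-e^{-z}$ and, for $\vep'<\vep$,
\[
Q(i,z)=\sum_{\vep't<j\le t}\varphi\big(z\,h_t(i,j)\,W_j/y\big).
\]
We claim that the maximum of $|P_i-Q(i,W_i/w)|/k$ over main vertices is small in probability, when $\vep'$ is small and $t$ is large.

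The indices $j\le\vep't$ contribute at most $\sum_{j\le\vep't}1\wedge(BU_j/y)$ to $P_i$, where $B=2RA\vep^{-\chi}$. By \eqref{firstmoment}, this has mean at most $CB^p(\vep')^{1-\chi p}k$.

For $j>\vep't$ we have $h_t(i,j)\le\bar h:=R(\vep')^{-2\chi}$. In particular,
\[
Q(i,W_i/w)\le\sum_j1\wedge(A\bar hW_j/y)=\Op(k).
\]
For $q\in[0,1]$ and integers $W\ge1$,
\begin{equation}\label{poisson}
0\le e^{-qW}-(1-q)^W\le\tfrac12Wq^2e^{-q(W-1)}\le2q\,\varphi(qW).
\end{equation}

If $j>i$, then $q_{ij}\le2A\bar h/y\to0$ and $Y_i(j-1)=W_i(1+o(1))$, both uniformly. By \eqref{Wq} and \eqref{poisson}, $\pi_{ij}$ is then $1+o(1)$ times the corresponding term of $Q(i,W_i/w)$.

If $j<i$, replacing $\pi_{ji}$ by $\varphi(W_iq_{ji})$ costs at most $2\sum_jq_{ji}\le2$ in total. Replacing $Y_j(i-1)$ by $W_j$ in \eqref{Wq} costs at most $\sum_j1\wedge(A\bar h\xi_j/y)$. This bound does not depend on $i$, and its mean is $O(ty^{-p})=o(k)$. The claim follows.

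\subsection{Passing to the limit}

As the condition $\xi_i\le w^\sigma$ excludes only $\op(t\Fb(w))$ vertices, it remains to study
\[
T=\#\{i>\vep t:\ w/A\le W_i\le Aw,\ Q(i,W_i/w)\ge\ell'k\}
\]
for $\ell'$ near $\ell$. This is a function of $\{W_i\}$ alone. For $x\in\{w,y\}$, let $\mu_t^x$ be the measure on $[0,1]\times(0,\infty)$ that gives mass $1/(t\Fb(x))$ to each point $(j/t,W_j/x)$, $1\le j\le t$. Then
\[
(1\wedge z)\,\mu_t^x(du,dz)\to(1\wedge z)\,du\,\nu(dz)
\]
weakly, in probability. Indeed, means of integrals converge by Lemma~\ref{lem:rv}(b), and their variances are $O(1/(t\Fb(x)))$. We include these two convergences in the Skorokhod representation.

We use the extended continuous mapping theorem \cite[Theorem 4.27]{Kallenberg} in the following form. Suppose that finite measures $\mu_t$ converge weakly to $\mu$, that the functions $f_t$ are uniformly bounded, and that for $\mu$-almost every $x$ we have $f_t(x_t)\to f(x)$ whenever $x_t\to x$. Then $\int f_t\,d\mu_t\to\int f\,d\mu$.

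Let $h(u,v)=\cM(u\wedge v,u\vee v)/(2S(u\vee v))$. Suppose that $i/t\to u$, a continuity point of $S$ in $(\vep',1)$, and that $z_t\to z>0$. Apply the theorem to $(1\wedge z)\mu_t^y$, using Proposition~\ref{prop:limit} and the identity $\int\varphi(\lambda z)\,\nu(dz)=\Gamma(1-\alpha)\lambda^\alpha$. This gives
\[
\frac{Q(i,z_t)}k\to z^\alpha\Psi_{\vep'}(u),\qquad\Psi_{\vep'}(u)=\Gamma(1-\alpha)\int_{\vep'}^1h(u,v)^\alpha\,dv.
\]
Since $\nu$ has no atoms, a second application, now to $(1\wedge z)\mu_t^w$, yields
\[
\frac T{t\Fb(w)}\to\int_\vep^1\nu\big(\{z\in[1/A,A]:z^\alpha\Psi_{\vep'}(u)\ge\ell'\}\big)\,du.
\]
As $\vep,\vep'\downarrow0$ and $A\uparrow\infty$, the right side increases to $\int_0^1\Psi_0(u)\,du/\ell'=\Lambda/\ell'$.

The integral of $h^\alpha$ over $[\vep,1]^2$ is the limit in law of $t^{-2}\sum_{i,j>\vep t}h_t(i,j)^\alpha$. By Proposition~\ref{prop:growth}, this sum is at most $R_t^\alpha(1-\chi\alpha)^{-2}$ for every $\vep$. Hence $\Lambda<\infty$, and clearly $\Lambda>0$. Letting $\ell'\to\ell$ from both sides proves \eqref{goal}.

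Finally, if $\Fb(x)\sim C_Wx^{-\alpha}$, then $w\sim k^{1/\alpha}$ and $\Fb(w)\sim C_W/k$. \qed

\section{Proof of Propositions \ref{prop:cutoff} and \ref{prop:counter}}

\subsection{Proof of Proposition \ref{prop:cutoff}}

Write $\hat W_n=W_n\wedge\lceil n^\beta\rceil$, and define $L_n$ and $M_i(t)$ using these variables. Note that $\beta<\rho<1/\alpha$. By Karamata's theorem, $\expec[L_n]$ is regularly varying with index $\rho$. Also,
\[
{\rm Var}(\hat W_n)/(\expec[L_n])^2\le n^{\alpha\beta-2+o(1)},
\]
which is summable. So $L_n\sim\expec[L_n]$ almost surely, by Kolmogorov's criterion. In particular $\hat W_n/L_{n-1}\to0$, and hence
\[
\log\big(1+\hat W_n/(2L_{n-1})\big)\sim\tfrac12\log(L_n/L_{n-1}).
\]
Fix $\chi\in(\rho/2,\rho)$. It follows that, almost surely, $M_{\lceil ut\rceil}(t)\to u^{-\rho/2}$ for $u\in(0,1]$, and $M_i(t)\le C_*(t/i)^\chi$ for all $1\le i\le t$ and some finite random $C_*$.

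Put $\sigma=\rho-(\chi\vee\beta)>0$ and take $0<\gamma<\beta\wedge(\sigma/3)$. The proof of Theorem~\ref{thm:parid}(a) now applies, since $\chi<1/\alpha$. In \eqref{errors} and \eqref{old} we use $\hat W_i\le W_i$. For $i>\vep t$ the truncation does not affect exceedances of levels of order $k=o(t^\beta)$. Thus, in probability,
\[
\frac{N_{\ge k}(t)}{t\Fb(k)}\to\int_0^1u^{-\alpha\rho/2}du=\frac2{2-\alpha\rho}.
\]
Moreover, the vertices with $i\le\vep t$ or $W_i>Ak$ contribute arbitrarily little when $\vep$ is small and $A$ is large.

Consider any other vertex $v_i$. By Proposition~\ref{prop:mart}, $\expec[d_j(n)^2\mid\cW]\le C(M_j(n)\hat W_j)^2$ and $\sum_jM_j(n)\hat W_j=2L_n$. Given $\cW$, the expected number of pairs of parallel edges at $v_i$ is therefore at most
\[
\expec\Big[\hat W_i^2\sum_{j<i}q_{ji}^2+\sum_{i<n\le t}\hat W_n^2q_{in}^2\,\Big|\,\cW\Big]\le C\hat W_i^2\,\frac{\max_jM_j(t)\hat W_j}{L_{i-1}}+C(M_i(t)\hat W_i)^2\,\frac{t^\beta L_t}{L_i^2}.
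\]
Almost surely this is at most $k^2t^{-\sigma+o(1)}=o(\Fb(k))$, uniformly in these $i$. So $D_i(t)=d_i(t)$ for all but $\op(t\Fb(k))$ of them. Since always $D_i(t)\le d_i(t)$, the result follows. \qed

\subsection{Proof of Proposition \ref{prop:counter}}

We let vertices compete in nested groups of widely separated sizes. Take integers $m_1,\dots,m_J$, each dividing the next. A \emph{block of order $J$} consists of $(J+1)m_J$ consecutive vertices, which attach as follows.

First, $m_J$ \emph{receivers} arrive and send all their edges to $v_0$. Then there are $J$ rounds. In round $j$ the receivers are divided into consecutive groups of size $m_j$. For each group, $m_j$ \emph{senders} arrive, with $\kappa_{in}=1$ for $i$ in that group and $\kappa_{in}=0$ otherwise. Senders receive no edges, and the degrees in a block do not change once it is complete.

Fix a receiver, with final degree $d$ and final multiplier $M$. Before round $j$, the total degree $T_j$ of its group is a sum of $jm_j$ initial degrees. The round adds a sum $T_j'$ of $m_j$ further initial degrees. Within each round the product \eqref{mult} telescopes, so
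\[
M=\prod_{j=1}^J(1+T_j'/T_j).
\]
Let $m_1\to\infty$ and $m_j/m_{j-1}\to\infty$. The summands of $T_j$ that occur in earlier factors contribute $\Op(a_{m_{j-1}})=\op(a_{m_j})$. Hence the factors converge jointly in law to independent variables, distributed as $1+j^{-1/\alpha}V$. Here $V$ is the ratio of two independent copies of $S(1)$.

We have $\prob(V>z)\ge cz^{-\alpha}$ for $z\ge1$, and $\expec[V^s]<\infty$ for $0<s<\alpha$. For such $s$,
\[
\expec\big[(1+j^{-1/\alpha}V)^s\big]-1\ge\frac cj\int_1^\infty s(1+z)^{s-1}z^{-\alpha}dz\ge\frac{cs}{2j(\alpha-s)}.
\]
Fix $s$ so close to $\alpha$ that the right side is at least $3/j$. By Fatou's lemma, for each $J$ we can choose $m_1,\dots,m_J$ such that
\[
\expec[M^s]\ge\tfrac12\prod_{j=1}^J(1+3/j)\ge J^3/12.
\]
Proposition~\ref{prop:mart} and the Paley--Zygmund inequality give $\prob(d\ge M/2\mid\cW)\ge c$. As $M$ is $\cW$-measurable, $\expec[d^s]\ge cJ^3$. The receivers form a fraction $1/(J+1)$ of the block. So the degree of a uniformly chosen vertex of the block has $s$-th moment at least $cJ^2$.

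Now arrange $v_2,v_3,\dots$ in blocks of i.i.d.\ orders. Order $J$ has probability proportional to $J^{-2}$ divided by the size of a block of order $J$. The mean block size is then finite. By the renewal-reward theorem, the empirical degree distribution converges almost surely to a mixture of the degree laws of the blocks, with weights proportional to $J^{-2}$. Its $s$-th moment is at least $c\sum_JJ^{-2}J^2=\infty$. \qed

\subsection{Discussion}

The finite-mean proof in \cite{DEHH} first shows concentration around the expectation and then identifies the expectation. In the present regime the expectation does not even have the typical order. Indeed, by Theorem~\ref{thm:parid}(a) and Fatou's lemma,
\[
\frac{\expec[N_{\ge k}(t)]}{t\Fb(k)}\to\infty\qquad\text{when }k\to\infty\text{ and }k=o(a_t).
\]
The analogous two steps become available after conditioning on the initial degrees: Proposition~\ref{prop:mart} gives concentration, and the analysis of the multipliers replaces the recursion for the mean.

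Two questions remain. We have not determined the asymptotics of the number of vertices of degree exactly $k$, which would require a local limit theorem. For general regular rules we have found exponents only, and in the simple graph only on polynomial scales. We do not know whether $N_{\ge k}(t)/(t\Fb(k))$ is tight for all such rules.

\appendix
\section{Appendix}

\begin{lemma}\label{lem:rv}
Let $0<s<\alpha<p$ and $\vep>0$.
\begin{itemize}
\item[\rm(a)] For $x>0$ and $y\ge1$, we have $\Fb(x/y)\le Cy^p\Fb(x)$ and $\expec[1\wedge(W_1/x)]\le C\Fb(x)$. For $1\le y\le x$, we have $\Fb(x/y)\ge cy^s\Fb(x)$.
\item[\rm(b)] If $g$ is continuous on $(0,\infty)$ and $|g(z)|\le C(z\wedge z^s)$, then $\expec[g(W_1/x)]/\Fb(x)\to\int g\,d\nu$ as $x\to\infty$.
\item[\rm(c)] For all $1\le n\le t$,
\[
R_t^{-1}(n/t)^{1/\alpha+\vep}\le L_n/a_t\le R_t(n/t)^{1/\alpha-\vep}.
\]
Also, $\log L_t/\log t\to1/\alpha$ almost surely.
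\item[\rm(d)] For a fixed finite nonempty set $I$ of positive indices, let $g_I(x)=\#\{i\in I:W_i>x\}/(|I|\Fb(x))$. Then
\[
\prob\Big(\sup_xg_I(x)\ge y\Big)\le\frac1y,\qquad\expec\Big[\sup_{x\le x_0}(g_I(x)-1)^2\Big]\le\frac4{|I|\Fb(x_0)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) consists of Potter's bounds and Karamata's theorem \cite[Sections 1.5--1.6]{BGT}, together with $\Fb(x)=1$ for $x<1$.

For (b), the measures $\prob(W_1/x\in\cdot)/\Fb(x)$ converge vaguely to $\nu$. The bounds in (a) show that small and large values of $z$ contribute uniformly little.

For (c), part (a) gives, for $y\ge1$,
\[
\prob(L_n>ya_n)\le n\expec[1\wedge(W_1/(ya_n))]\le Cy^{-s}.
\]
It also gives $\prob(L_n<a_n/y)\le\exp(-n\Fb(a_n/y))\le e^{-cy^s}$ when $y\le a_n$; for larger $y$ this probability is zero. Apply these bounds at $n=\lceil2^{-m}t\rceil$ with $y=R2^{\vep m/2}$, and sum over $m$. Monotonicity of $L_n$ and Potter's bounds for $a_n$ then give the first claim. The second follows from the Borel--Cantelli lemma along $n=2^m$, with $y=n^\vep$.

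For (d), the process $g_I(x)$, $x=0,1,2,\dots$, is a nonnegative martingale started at $1$, and ${\rm Var}(g_I(x))\le1/(|I|\Fb(x))$. Both bounds follow from Doob's inequalities. The first is a form of Daniels' classical inequality for empirical distribution functions.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AAHM} L. Andreis, L. Avena, R.S. Hazra and E. Matteini. Inhomogeneous random graphs: how heavy tails reshape connectivity. arXiv:2610.29564 (2026).

\bibitem{AGHL} L. Avena, D. Garlaschelli, R.S. Hazra and M. Lalli. Inhomogeneous random graphs with infinite-mean fitness variables. \emph{J. Appl. Probab.} 63 (2026), 375--400.

\bibitem{BDO} S. Banerjee, P. Deka and M. Olvera-Cravioto. Local weak limits for collapsed branching processes with random out-degrees. arXiv:2302.00562 (2023).

\bibitem{BA} A.-L. Barab\'asi and R. Albert. Emergence of scaling in random networks. \emph{Science} 286 (1999), 509--512.

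\bibitem{Bhamidi} S. Bhamidi. Universal techniques to analyze preferential attachment trees: global and local analysis. Preprint (2007).

\bibitem{BHH} S. Bhamidi, R. van der Hofstad and G. Hooghiemstra. Extreme value theory, Poisson--Dirichlet distributions and FPP on random networks. arXiv:0905.4438 (2009).

\bibitem{BB} G. Bianconi and A.-L. Barab\'asi. Bose--Einstein condensation in complex networks. \emph{Phys. Rev. Lett.} 86 (2001), 5632--5635.

\bibitem{BGT} N.H. Bingham, C.M. Goldie and J.L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{BRST} B. Bollob\'as, O. Riordan, J. Spencer and G. Tusn\'ady. The degree sequence of a scale-free random graph process. \emph{Random Structures Algorithms} 18 (2001), 279--290.

\bibitem{BCDR} C. Borgs, J. Chayes, C. Daskalakis and S. Roch. First to market is not everything: an analysis of preferential attachment with fitness. arXiv:0710.4982 (2007).

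\bibitem{Breiman} L. Breiman. On some limit theorems similar to the arc-sin law. \emph{Theory Probab. Appl.} 10 (1965), 323--331.

\bibitem{BDM} T. Britton, M. Deijfen and A. Martin-L\"of. Generating simple random graphs with prescribed degree distribution. \emph{J. Stat. Phys.} 124 (2006), 1377--1397.

\bibitem{CF} C. Cooper and A. Frieze. A general model of web graphs. \emph{Random Structures Algorithms} 22 (2003), 311--335.

\bibitem{DEHH} M. Deijfen, H. van den Esker, R. van der Hofstad and G. Hooghiemstra. A preferential attachment model with random initial degrees. \emph{Ark. Mat.} 47 (2009), 41--72; arXiv:0705.4151.

\bibitem{DO} S. Dereich and M. Ortgiese. Robust analysis of preferential attachment models with fitness. arXiv:1302.3385 (2013).

\bibitem{ER} G. Erg\"un and G.J. Rodgers. Growing random networks with fitness. \emph{Physica A} 303 (2002), 261--272.

\bibitem{GHHR} A. Garavaglia, R.S. Hazra, R. van der Hofstad and R. Ray. Universality of the local limit of preferential attachment models. arXiv:2212.05551 (2022).

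\bibitem{JP} K. Joag-Dev and F. Proschan. Negative association of random variables with applications. \emph{Ann. Statist.} 11 (1983), 286--295.

\bibitem{Jordan} J. Jordan. Geometric preferential attachment in non-uniform metric spaces. arXiv:1208.4938 (2012).

\bibitem{Kallenberg} O. Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.

\bibitem{Karlin} S. Karlin. Central limit theorems for certain infinite urn schemes. \emph{J. Math. Mech.} 17 (1967), 373--401.

\bibitem{LO} B. Lodewijks and M. Ortgiese. A phase transition for preferential attachment models with additive fitness. arXiv:2002.12863 (2020).

\bibitem{MPS} T. Makai, F. Polito and L. Sacerdote. Do random initial degrees suppress concentration in preferential attachment graphs? arXiv:2402.04927 (2024).

\bibitem{Mori} T.F. M\'ori. The maximum degree of the Barab\'asi--Albert random tree. \emph{Combin. Probab. Comput.} 14 (2005), 339--348.

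\bibitem{Newman} M.E.J. Newman. The structure and function of complex networks. \emph{SIAM Rev.} 45 (2003), 167--256.

\bibitem{Resnick} S.I. Resnick. \emph{Heavy-Tail Phenomena: Probabilistic and Statistical Modeling}. Springer, 2007.

\end{thebibliography}

\end{document}
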